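# A short proof of the Claeys–Silva theorem on deformed biorthogonal ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Claeys and Silva proved that deforming a biorthogonal ensemble commutes with passing to a scaling limit. We give a one-page proof of their theorem together with its version for varying reference measures. The proof uses no operator theory and applies to arbitrary determinantal processes. For a fixed reference measure, the same method upgrades weak convergence to convergence in total variation on bounded sets.

## 1. Previous work and what is new

Claeys and Silva [CS] show that if the kernels of biorthogonal ensembles $X_n$ and the deformation symbols $\sigma_n$ converge in a dominated way, then the deformed ensembles $X_n^{\sigma_n}$ converge to the deformed limit $X^\sigma$. Their main result, Theorem 2.3, concerns a fixed reference measure. Their Theorem 2.7 allows the measure to vary.

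The undeformed case was known under various hypotheses. See [ST, Proposition 3.10], [JN, Proposition 2.1] and, for varying measures, [D, Proposition 2.15]. Bufetov [Bu] treats related deformations for Hermitian kernels under trace-norm convergence. Molag, Silva and Zhang [MSZ] have since obtained kernel asymptotics for deformed Laguerre-type ensembles by Riemann–Hilbert methods.

The only proof of the general theorems that I know is the one in [CS]. It has eight lemmas and relies on a theorem of Claeys and Glesner [CG]. It writes the deformed generating functional as a quotient and passes to the limit in the numerator and denominator. The proof below simplifies this as follows.

| Task | In [CS] | Here |
|---|---|---|
| Quotient formula for finite $n$ | Identify the deformed projection through a resolvent, then multiply operator determinants (Lemmas 4.1, 4.2) | The definition of conditional probability |
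| Quotient formula for the limit | Trace-class determinants and [CG, Theorem 2.4] | The same line |
| Fixed measure | Hadamard's inequality and dominated convergence (Lemmas 4.3–4.5) | The same two tools |
| Varying measures | A perturbation inequality for determinants, tightness, and weak convergence of restricted measures (Lemmas 4.3, 5.1, 5.2, 5.4) | One cutoff function |

No deformed kernel is computed and no operator appears. As a result, neither biorthogonality nor a trace-class condition is needed, and the test function may be complex and of any size. The total variation statement in Section 4 strengthens the conclusion of [CS, Theorem 2.3].

The individual ingredients are known. The quotient formula appears in [CG] and [CS]. Bounding the series by Hadamard's inequality goes back to Fredholm [F]. The cutoff is a standard device for integrals against varying measures; compare [S].

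## 2. Statement

A point process $X$ on $\mathbb R^d$ is *determinantal*, with complex Borel kernel $K$ and Radon reference measure $\mu$, if for all $k\ge1$ and all Borel $f\ge0$,

$$
\mathbb E\sum_{\substack{x_1,\dots,x_k\in X\\ \text{distinct}}} f(x_1,\dots,x_k)=\int f\,\det[K(u_i,u_j)]_{i,j\le k}\,d\mu^{\otimes k}. \tag{1}
$$

Its generating functional is $G[\varphi]=\mathbb E\prod_{x\in X}(1-\varphi(x))$.

A *biorthogonal ensemble* is an $n$-point process with density proportional to $\det[f_j(u_i)]\det[g_j(u_i)]\prod_i\omega(u_i)$. It is determinantal, with a kernel of the form $\sum_{l\le n}p_l(u)q_l(v)$.

Let $\sigma:\mathbb R^d\to[0,1]$ be Borel with $G[\sigma]>0$. Mark each point $x\in X$ independently with probability $\sigma(x)$. The *deformed process* $X^\sigma$ is $X$ conditioned on having no marked point, and $G^\sigma$ is its generating functional. Given $X$, the probability of no mark is $\prod_{x\in X}(1-\sigma(x))$. Hence

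$$
\mathbb E f(X^\sigma)=\frac1{G[\sigma]}\,\mathbb E\Big[f(X)\prod_{x\in X}(1-\sigma(x))\Big]. \tag{2}
$$

For a biorthogonal ensemble, (2) replaces the weight $\omega$ by $(1-\sigma)\omega$. So these are exactly the deformed processes of [CS], both for finite $n$ and in the limit. Under trace-class hypotheses, [CG] also describes a kernel for $X^\sigma$. We do not need that description.

A statement about pairs $(u,v)$ holds *$\mu$-a.e.* if it holds for $\mu\otimes\mu$-almost all $(u,v)$ and at $(u,u)$ for $\mu$-almost all $u$. This includes any statement valid for all $u,v$ outside a null set.

For each $n\in\mathbb N\cup\{\infty\}$, let $X_n$ be determinantal with kernel $K_n$, reference measure $\mu_n$ and generating functional $G_n$. Let $\sigma_n:\mathbb R^d\to[0,1]$ be Borel with $G_n[\sigma_n]>0$. We omit the index $\infty$.

**Theorem.** *Let $h:\mathbb R^d\to\mathbb C$ be bounded, Borel, and zero outside a bounded Borel set $F$. Put $\tau_n=1_F+\sigma_n$. Suppose there are Borel functions $\Phi,\Psi:\mathbb R^d\to[0,\infty)$ such that, for every $n\le\infty$, the product $w=\Phi\Psi$ is $\mu_n$-integrable and*

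$$
\sqrt{\tau_n(u)}\,|K_n(u,v)|\,\sqrt{\tau_n(v)}\le\Phi(u)\Psi(v)\qquad\mu_n\text{-a.e.} \tag{D}
$$

*Assume one of the following.*

**(A)** *$\mu_n=\mu$ for all $n$, and $K_n\to K$ and $\sigma_n\to\sigma$ $\mu$-a.e.*

**(B)** *The functions $K,\sigma,h,w$ are continuous, and $w\mu_n\to w\mu$ weakly. On each ball, $|K_n-K|$ and $|\sigma_n-\sigma|$ are bounded $\mu_n$-a.e. by constants tending to $0$.*

*Then $G_n^{\sigma_n}[h]\to G^\sigma[h]$.*

Convergence of generating functionals for all continuous, compactly supported $h:\mathbb R^d\to[0,1)$ is equivalent to weak convergence of point processes [DV, Proposition 11.1.VIII]. So if the hypotheses hold for all such $h$, then $X_n^{\sigma_n}\to X^\sigma$ weakly.

**Theorem 2.3 of [CS] is a special case of (A).** There the $X_n$ with $n<\infty$ are biorthogonal, and $h\ge0$ is continuous with bounded support. For each bounded $F$, (D) is assumed for finite $n$ with $\Phi,\Psi\in L^2(\mu)$. Then $w\in L^1(\mu)$ by Cauchy–Schwarz, and (D) for $n=\infty$ follows by taking the limit.

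**Theorem 2.7 of [CS] is the corresponding special case of (B).** It assumes local uniform convergence of $\sqrt{\sigma_n}-\sqrt\sigma$ to $0$, which suffices because $|\sigma_n-\sigma|\le2|\sqrt{\sigma_n}-\sqrt\sigma|$. Its uniform $L^2$ and $L^\infty$ bounds on $\Phi,\Psi$ are not needed here. The condition $G[\sigma]>0$ is implicit there, since otherwise $X^\sigma$ is undefined. The appendix discusses two conventions that the proofs in [CS] use tacitly.

## 3. Proof

**Step 1: the quotient.** Define $\varphi_n$ by $1-\varphi_n=(1-\sigma_n)(1-h)$. By (2),

$$
G_n^{\sigma_n}[h]=\frac{G_n[\varphi_n]}{G_n[\sigma_n]}\qquad(n\le\infty),
$$

where integrability of the numerator is checked in Step 2. The denominator is the numerator for $h=0$, and $G[\sigma]>0$. So it suffices to prove $G_n[\varphi_n]\to G[\varphi]$.

**Step 2: multiply out.** Put $c=\max(1,\sup|h|)$, so that $|\varphi_n|\le\sigma_n+|h|\le c\tau_n$. For a given $k$, write

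$$
D_n=\det[\varphi_n(u_i)K_n(u_i,u_j)]_{i,j\le k},\qquad W=\prod_{i\le k}w(u_i),\qquad \nu_n=\mu_n^{\otimes k}.
$$

By (D), for $\nu_n$-almost every $(u_1,\dots,u_k)$ we can write

$$
\sqrt{\tau_n(u_i)}\,K_n(u_i,u_j)\sqrt{\tau_n(u_j)}=\Phi(u_i)\,a_{ij}\,\Psi(u_j)\quad\text{with }|a_{ij}|\le1 .
$$

Hadamard's inequality bounds $|\det a|$ by the product of the lengths of the rows, hence by $k^{k/2}$. Therefore

$$
|D_n|\le b_kW\quad\nu_n\text{-a.e.},\qquad b_k=c^kk^{k/2}. \tag{3}
$$

In both cases $M=\sup_{n\le\infty}\int w\,d\mu_n$ is finite. Also $\sum_k b_kM^k/k!<\infty$, because $k!\ge(k/e)^k$.

Now multiply out $\prod_{x\in X_n}(1-\varphi_n(x))$ and apply (1):

$$
G_n[\varphi_n]=\mathbb E\sum_{k\ge0}\frac{(-1)^k}{k!}\sum_{\substack{x_1,\dots,x_k\in X_n\\ \text{distinct}}}\varphi_n(x_1)\cdots\varphi_n(x_k)=\sum_{k\ge0}\frac{(-1)^k}{k!}\int D_n\,d\nu_n .
$$

By (1) and (3), the expected sum of the absolute values of all the terms is at most $\sum_k b_kM^k/k!$. This justifies the expansion, the integrability of the product and the use of Fubini's theorem.

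The $k$-th term of the last series is at most $b_kM^k/k!$ in modulus, uniformly in $n$. It therefore remains to show, for each fixed $k\ge1$, that

$$
\int D_n\,d\nu_n\to\int D\,d\nu. \tag{4}
$$

**Step 3, case (A).** Here $\nu_n=\nu$ and $D_n\to D$ almost everywhere. So (4) follows from (3) by dominated convergence. This proves the main theorem of [CS].

**Step 3, case (B).** Products of weakly convergent finite measures on $\mathbb R^d$ converge weakly ([Bi, Theorem 2.8], after normalising). Hence $W\nu_n\to W\nu$ weakly. Let $0\le\chi\le1$ be continuous with compact support in the open set $\{W>0\}$, and split

$$
\int D_n\,d\nu_n=\int\frac{\chi\,(D_n-D)}{W}\,W d\nu_n+\int\frac{\chi D}{W}\,W d\nu_n+\int(1-\chi)D_n\,d\nu_n .
$$

- The first term tends to $0$. On the support of $\chi$, off $\nu_n$-null sets, the matrix entries converge uniformly to bounded limits, so $D_n-D\to0$ uniformly. Moreover $\chi/W$ is bounded and $\int W d\nu_n\le M^k$.
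- The second term tends to $\int\chi D\,d\nu$, since $\chi D/W$ is bounded and continuous.
- By (3), the third term has modulus at most $b_k\int(1-\chi)W d\nu_n$. This tends to $b_k\int(1-\chi)W d\nu$, which also bounds $\big|\int(1-\chi)D\,d\nu\big|$.

Thus

$$
\limsup_{n\to\infty}\Big|\int D_n\,d\nu_n-\int D\,d\nu\Big|\le2b_k\int(1-\chi)\,W d\nu .
$$

Letting $\chi$ increase to $1_{\{W>0\}}$ gives (4). ∎

## 4. A by-product: total variation

Formula (2) applies to every functional of the process, not only to multiplicative ones. This gives a stronger conclusion under the same hypotheses.

**Corollary.** *In case (A), the law of $X_n^{\sigma_n}\cap F$ converges in total variation to the law of $X^\sigma\cap F$.*

*Proof.* Take $h=1_F$ and put $\psi_n=(1-\sigma_n)1_F$, so that $0\le\psi_n\le\tau_n$. For a measurable function $f$ of finite configurations with $|f|\le1$,

$$
f(X_n\cap F)\prod_{x\in X_n}(1-\sigma_n(x))=\sum_{\substack{T\subset X_n\\ \text{finite}}}f(T)\prod_{x\in T}\psi_n(x)\prod_{x\in X_n\setminus T}(1-\varphi_n(x)),
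$$

because only $T=X_n\cap F$ contributes. Multiply out the last product as in Step 2. The expectation becomes

$$
\sum_{k\ge0}\frac1{k!}\sum_{J\subset\{1,\dots,k\}}\int f(\{u_j\}_{j\in J})\,D_{n,J}\,d\mu^{\otimes k},
$$

where

$$
D_{n,J}=\det[K_n(u_i,u_j)]_{i,j\le k}\prod_{j\in J}\psi_n(u_j)\prod_{j\notin J}(-\varphi_n(u_j)).
$$

Each $D_{n,J}$ satisfies the bound (3) and converges almost everywhere, hence in $L^1$. Since $\sum_k2^kb_kM^k/k!<\infty$, the expansion is justified and the expectations converge uniformly in $f$. Divide by $G_n[\sigma_n]\to G[\sigma]>0$ and use (2). ∎

## Appendix. Two tacit conventions in [CS]

Nothing here is used in Sections 3 and 4. It explains why the hypotheses of our Theorem are the correct reading of those in [CS].

**The diagonal.** The function $K(u,u)$ is the density of $X$. So "$\mu$-a.e. $u,v$" in [CS] must include the diagonal, and their proofs use it that way. For Lebesgue measure, the kernels $0$ and $1_{\{u=v\}}$ agree off the diagonal, but define the empty process and the Poisson process.

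Assumption 2.6(2) of [CS] measures $K_n-K$ in $L^\infty(\mu_n\otimes\mu_n)$. For $K_n(u,v)=\sum_l p_l(u)q_l(v)$ and continuous $K$, this norm does control the diagonal. Put $Z(u)=(u,(p_l(u))_l,(q_l(u))_l)$, and discard the null set of $u$ for which $Z(u)$ lies outside the support of $Z_*\mu_n$. The difference $K_n-K$ is a continuous function of $(Z(u),Z(v))$. So if $|K_n-K|>\varepsilon$ at one remaining pair of points in an open ball, then this holds on a set of pairs in that ball of positive product measure.

**The bound for the limit when the measures vary.** The proof of [CS, Lemma 5.2] applies (D) to the limit pair $(K,\sigma)$, as we do.

This case of (D) is automatic on any open set $O$ where $\mu_n\to\mu$ vaguely. Take $F$ to be an open ball, with $\Phi,\Psi$ continuous as in [CS]. If $u,v\in O\cap\operatorname{supp}\mu$, every neighbourhood of $u$ or $v$ has positive $\mu_n$-measure for large $n$. We can therefore choose $(u_n,v_n)\to(u,v)$ at which (D) and the bounds in (B) hold. Continuity, together with lower semicontinuity of $1_F$, gives (D) for the limit at $(u,v)$.

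Assumption 2.6(3) of [CS] forces vague convergence on $O=\bigcup_F\{\Phi_F\Psi_F>0\}$, where $\Phi_F,\Psi_F$ are the majorants for $F$. Indeed, a continuous function with compact support in $O$ is a bounded continuous multiple of a finite sum of the products $\Phi_F\Psi_F$. So even if (D) is assumed only for finite $n$, our Theorem gives Theorem 2.7 with limiting reference measure $\mu|_O$.

That weaker reading says nothing about $\mu$ outside $O$, and mass there can make the conclusion false. For example, take:

- $\mu_n$ to be Lebesgue measure on $[1,\infty)$, and $\mu=\mu_n+\delta_0$;
- $X_n$ to be the $n$-point Legendre ensemble on $[n,n+1]$, and $\sigma_n=\sigma=0$;
- $K(u,v)=g(u)g(v)$ with $g(u)=\max(0,1-|u|)$.

On a bounded set, only finitely many $K_n$ are nonzero and each is bounded. So all the hypotheses except (D) for $n=\infty$ hold with suitable $\Phi=\Psi\in C_c((0,\infty))$. Yet $X_n$ tends to the empty process, while $X=\{0\}$. The convention therefore cannot simply be dropped from Theorem 2.7. This issue does not affect Theorem 2.3.
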